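\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}\newcommand{\ga}{\gamma}\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}\newcommand{\ph}{\varphi}\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sch}{Schr\"odinger}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\rem}{\noindent{\em Remark.} }
\newcommand{\QED}{\quad Q.E.D.\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{\Large\bf The Classification of Lie Algebraic \sch{} Operators\\
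with Irreducible Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension $n\ge2$, all the real Lie algebraic \sch{}
operators on Euclidean space whose potentials have poles along an irreducible
system of hyperplanes. Up to an invariant polynomial or trigonometric
polynomial, the potentials are those of Calogero--Moser type $A_n$ and $BC_n$
and the rational dihedral ones. Our method requires no classification of Lie
algebras of vector fields. It reduces the problem to a count along a rational
curve. We also prove that the Olshanetsky--Perelomov Hamiltonians of types
$E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ and non-rational $G_2$ have no
finite-dimensional hidden Lie algebra, real or complex, in any coordinates or
gauge.
\end{abstract}

\section{Introduction}

Many of the \sch{} operators whose spectrum can be found algebraically, wholly
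or in part, owe this property to a hidden symmetry. They are quadratic
expressions in the generators of a finite-dimensional Lie algebra of
first-order differential operators, and so they preserve every module of that
algebra. Such operators are called {\em Lie algebraic}, and the problem of
listing them goes back to Levine, \cite{Le}. It was solved on the line in
\cite{KO}. In two variables the relevant Lie algebras are known, \cite{GKO},
but one must still decide which of their quadratic elements are \sch{}
operators for a given metric. For the flat metric, Turbiner conjectured that
the variables always separate. Milson found a counterexample, and proved the
conjecture for imprimitive algebras under a compactness hypothesis, \cite{Mi}.
Fortin Boisvert extended this work to three dimensions, \cite{FB}. To our
knowledge, no classification has been obtained in arbitrary dimension.

The main non-separable examples are the Hamiltonians attached to root systems,
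\cite{OP}. Those of classical type have the hidden algebra $\fsl_{n+1}$,
\cite{RT}, \cite{BTW}, \cite{GGR}, \cite{ST}. The rational and trigonometric
models of exceptional type are exactly solvable as well, but the hidden
algebras found for them are infinite-dimensional, \cite{RTC}, \cite{BTL},
\cite{GT}.

Finkel and Kamran, \cite{FK}, asked why nearly all known solvable operators
are Lie algebraic. They showed that the staircase modules of polynomials are
preserved by operators, such as $y\partial_x^2$, which do not come from the Lie
algebra of the module. A term of this kind occurs in the trigonometric $G_2$
model, \cite{RTC}. Results of this sort concern one Lie algebra in one system
of coordinates, and leave open whether some other algebra would serve. The
basic question is intrinsic: {\em which potentials admit a hidden Lie algebra
at all?} We answer it for the potentials that have poles along an irreducible
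system of hyperplanes, as a singular many-body interaction does once the
centre of mass is removed. The answer is an explicit list, and no exceptional
root system of rank greater than two appears in it. Potentials with a
reducible or empty system of polar hyperplanes are not classified here.

Our first step, the construction of a reflection group, extends the tiling
theorems of \cite{Mi}, \cite{FB}. Related results for diffusion operators are
in \cite{BOZ}, \cite{So}. We borrow from Mendes and Radeschi, \cite{MR}, the
Reynolds operator of an algebra of polynomials stable under the Laplacian.
Minimal rational curves were applied to images of abelian varieties by Hwang
and Mok, \cite{HM}.

In Section~2, we review the classical potentials and state the two main
theorems. In Section~3, we attach to a Lie algebraic operator a reflection
group and a smooth projective variety. Section~4 shows that this variety is
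birational to a finite quotient of a commutative algebraic group. The
classification is completed in Section~5, where the elliptic, trigonometric
and rational cases are treated in turn. Section~6 deals with the exceptional
models and complex Lie algebras.

\section{Lie algebraic potentials in \boldmath$\RR^n$}

Let $E=\RR^n$, $n\ge2$, let $E_\CC$ be its complexification, and put
$r^2=x\cdot x$. The operator $H=-\De+V$ is {\em Lie algebraic} if on some open
set $U$
\begin{equation}\label{H}
H=\sum C^{ab}T_aT_b+\sum C^aT_a+C^0,\qquad T_a=\bar T_a+\eta_a,
\end{equation}
where the $C$'s are complex constants and the $T_a$ span a finite-dimensional
Lie algebra $\fg$. In the {\em real} case, $U\subset E$, the $\bar T_a$ are
smooth real vector fields, the $\eta_a$ are smooth complex functions, and
$\fg$ is the real span. In the {\em complex} case, $U\subset E_\CC$ and
everything is holomorphic. The definition is invariant under changes of
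variables and of gauge. The restriction to degree two is the usual one.
Without it, the Heisenberg algebra would generate every operator with
polynomial coefficients.

Let $V$ be meromorphic on $E$, that is, locally a quotient of complex-valued
analytic functions. A {\em wall} of $V$ is a hyperplane along which it has a
pole. We call $V$ {\em irreducible} if the normals to its walls span $E$ and
cannot be divided into two nonempty orthogonal sets. Nothing is assumed about
its other singularities.

For a discrete subgroup $L=\bar L$ of $\CC$, put
$\wp(s)=s^{-2}+\sum_{0\ne\omega\in L}\big((s-\omega)^{-2}-\omega^{-2}\big)$.
Up to constants, this is $s^{-2}$, $\sin^{-2}\kappa s$, $\sinh^{-2}\kappa s$
or a Weierstrass function. We consider three families of potentials. Each
comes with an algebraic group $A$ and a finite group $F$ acting on it.

\begin{itemize}
\item[i)] Type $A_n$. Here $E=\{x\in\RR^{n+1}\,|\,\sum x_i=0\}$,
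$A=\{x\in(\CC/L)^{n+1}\,|\,\sum x_i=0\}$, $F=S_{n+1}$, and
$$V=g\sum_{i<j}\wp(x_i-x_j)+P.$$
\item[ii)] Type $BC_n$. Here $A=(\CC/L)^n$, $F$ is the group of signed
permutations, and
$$V=g\sum_{i<j}\big(\wp(x_i-x_j)+\wp(x_i+x_j)\big)
+\sum_i\sum_{\omega\in\frac12L/L}g_\omega\,\wp(x_i-\omega)+P.$$
\item[iii)] Dihedral type. Here $n=2$, $A=\CC^2$, $F$ is the group $I_2(m)$,
and
$$V=\sum_{\al>0}g_\al\,(\al\cdot x)^{-2}+P,$$
with $g_\al$ constant on the $F$-orbits of roots.
\end{itemize}
The couplings are arbitrary complex numbers, and $P$ is an arbitrary
$F$-invariant regular function on $A$. Thus $P$ is a polynomial, a Laurent
polynomial in exponentials, or a constant, according as $L$ has rank $0$, $1$
or $2$. The following lemma is essentially known from the works cited above
and \cite{TTW}.

\begin{lemma}\label{suff}
The operators of types i), ii) and iii) are real Lie algebraic.
\end{lemma}
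\pf With $t=s^2$, conjugation by $s^k$ turns $\partial_s^2-k(k-1)s^{-2}$ into
$4t\partial_t^2+(4k+2)\partial_t$. Hence $H$, conjugated by suitable powers of
local equations of its polar divisors, is regular on $A/F$.

If $L$ has rank at most one, there are global equations (linear forms or
sines), and we get an operator with polynomial coefficients on $A/F=\CC^n$. In
cases i) and ii), take as coordinates the elementary symmetric functions of
the $x_i$, $e^{\kappa x_i}$, $x_i^2$ or $\cosh\kappa x_i$. The symbol then has
coefficients of degree at most two, \cite{RT}, \cite{BTW}, so it is quadratic
in the affine vector fields. In case iii), with $u=r^2$ and
$v=\operatorname{Re}(x_1+ix_2)^m$, the symbol is
$4u\partial_u^2+4mv\partial_u\partial_v+m^2u^{m-1}\partial_v^2$. It is
quadratic in $\partial_u$, $u\partial_u$, $v\partial_v$ and $u^j\partial_v$,
$j<m$. The lower order terms are obtained by adjoining a large enough
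finite-dimensional module of polynomials, acting by multiplication.

If $L$ has rank two, then $A/F=\PP^n$, and the local operators form a global
twisted differential operator of order two. It is quadratic in $\fsl_{n+1}$,
since $S^k\fsl_{n+1}\to H^0(\PP^n,S^kT)$ is onto for all $k$. In each case the
span of the vector fields is stable under complex conjugation.\QED

Our main result is the converse.

\begin{thm}\label{main}
Let $V$ be an irreducible potential on $\RR^n$, $n\ge2$. Then $-\De+V$ is real
Lie algebraic if and only if, after a Euclidean motion, $V$ is of type i), ii)
or iii).
\end{thm}

For the exceptional models we can allow complex Lie algebras too.

\begin{thm}\label{exc}
Let $V=\sum_{\al>0}g_\al\,\wp(\al\cdot x)$, with nonzero couplings invariant
under the reflection group. Suppose that the root system is $E_6$, $E_7$,
$E_8$ or $F_4$ with any $L$, or $G_2$ with $L\ne0$, or $H_3$ or $H_4$ with
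$L=0$. Then $-\De+V$ is neither real nor complex Lie algebraic.
\end{thm}

\section{Flat Lie algebraic metrics and their reflection groups}

Our goal in this section is to pass from the local identity \eqref{H} to a
global geometric model.

\subsection{The discriminant}

Let $\ga$ be a holomorphic section of $S^2T$ on a complex manifold, which is
generically nondegenerate and flat. Write $\Ga(f,g)=\ga(df,dg)$, let $\De$ be
the Laplacian, and let $D$ be the divisor of $\det\ga$.

\begin{lemma}\label{div}
The operator $\De$ has holomorphic coefficients. Near its general point, a
component $t=0$ of $D$ is of one of two kinds.

i) {\em A mirror.} It has multiplicity one, $\ga$ is nondegenerate on the
double cover $t=\sigma^2$, and the covering involution is a reflection.

ii) {\em A logarithmic divisor.} It has multiplicity $m\ge2$, and $\ga$ is
quadratic in the vector fields tangent to it. The order of pole $\de$ along it
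satisfies
\begin{equation}\label{log}
\de(\De f)\le\de(f),\qquad\de(\Ga(f,g))\le\de(f)+\de(g),
\end{equation}
also for functions defined on ramified covers.
\end{lemma}
\pf Suppose that $\ga(dt,\cdot)\ne0$ at a general point of the component.
Choose a covector $p$ there with $\ga(p,p)=1$ and $\ga(p,dt)\ne0$. The
Hamiltonian flow of $\ga$, started on a hypersurface with conormal $p$, gives
coordinates in which $\ga=\partial_s^2+\sum\ga^{ij}(s,y)\partial_i\partial_j$.
The $s$-lines are transverse to $D$. The inverse of $(\ga^{ij})$ is a Gram
matrix of Jacobi fields, so by flatness it is polynomial in $s$. It is
therefore finite on $D$, which is absurd.

Thus $t$ divides $\ga(dt,\cdot)$ for every component. It follows that
$\De=\sum\partial_i\ga^{ij}\partial_j-\frac12\ga(d\log\det\ga)$ is
holomorphic. If $t^2$ does not divide $\Ga(t,t)$, then $\ga$ is holomorphic on
the double cover and $\Ga(\sigma,\sigma)\neq0$ at $\sigma=0$. By the first
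paragraph it is nondegenerate there, which gives i). Otherwise $\ga$ and $\De$
are polynomials in $t\partial_t$ and the $\partial_{y_i}$ with holomorphic
coefficients, which gives ii).\QED

We shall write $Z$ for the union of the logarithmic divisors.

\subsection{The homogeneous space}

Let $V$ be irreducible and assume \eqref{H}. We may suppose that $\fg$
contains the constants, that $(C^{ab})$ is symmetric, and, in computing the
symbol in the real case, that it is real. The vector fields of $\fg$ are
transitive, because the symbol is nondegenerate. Let $\ph(x)$ be the subspace
of those $T\in\fg$ for which $\bar T$ and $\eta$ both vanish at $x$. This
defines a $\fg$-equivariant map from $U$ to a Grassmannian of $\fg$. Let $M$
be the orbit of the adjoint Lie group which contains $\ph(U)$. Let $G$ be the
complex algebraic hull of that group, and $Y$ the $G$-orbit containing $M$.
The tensor $\ga=-\sum C^{ab}\bar T_a\bar T_b$ is defined on all of these
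spaces.

\begin{lemma}\label{hom}
The map $\ph:U\to M$ is a local isometry, and $V$ is the pullback of a
rational function on $Y$. On every $\fg$-orbit in $Y$ there is locally a
closed meromorphic form $d\omega$ such that $\ga(d\omega)$ and
$V-e^{-\omega}\De e^{\omega}$ are holomorphic. In particular, $V$ is regular
wherever $\ga$ is nondegenerate.
\end{lemma}
\pf Choose $T_1,\dots,T_n$ whose vector fields form a frame, and write
$T_a=\sum f_{ai}T_i+e_a$. The functions $f_{ai}$, $e_a$ are the coordinates of
$\ph(x)$ in an affine chart of the Grassmannian. The commutators $[T_i,T_j]$
and the operator $H$, written in terms of the $T_i$, have coefficients which
are polynomials in these coordinates. So do the derivatives of these
coefficients along the frame. On completing the square, we obtain the potential
and the magnetic field of $H$ as rational expressions in the coordinates, with
only $\det\ga$ in the denominator. Since the magnetic potential of $H$ is
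zero, this also expresses the $\eta_i$ rationally.

If $\ph(x)=\ph(x')$, Cartan's theorem on the equivalence of frames yields a
local isometry which preserves $V$ and sends $x$ to $x'$. There are only
countably many such isometries, as they permute the walls. Being equivariant,
$\ph$ is therefore a local diffeomorphism.

We now have a holomorphic realization of $\fg$ near a point of $M$. The group
$G$ consists of automorphisms of $\fg\otimes\CC$, so it transports this
realization to any other point of $Y$. There \eqref{H} defines a holomorphic
operator to which the same rational expressions apply. It has potential $V$
and no magnetic field, so it is of the form $e^{-\omega}(-\De+V)e^\omega$.\QED

\subsection{The reflection group}

From here until the end of Section~5 we are in the real case. For functions on
$E$, put
\begin{equation}\label{Gk}
\Ga_k(f,g)=\nabla^kf\cdot\nabla^kg
=2^{-k}\sum_{a+b+c=k}\frac{(-1)^{b+c}k!}{a!\,b!\,c!}\,\De^a(\De^bf\,\De^cg).
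\end{equation}
Let $f$ be a real analytic function on an open set where $\ga$ is analytic.
Since $\De$ is analytic there, Cauchy's inequalities bound the right-hand side
of \eqref{Gk} by $c^{k+1}k^{2k}$ on compact subsets. As $\Ga_k(f,f)$ is a sum
of squares, we obtain
\begin{equation}\label{est}
|\nabla^k(f\circ\ph)(x)|\le c^{k+1}k!
\end{equation}
with a new constant $c$, as long as $\ph(x)$ stays in such a compact subset.

\begin{lemma}\label{ext}
The germ of $\ph$ extends to an analytic map $E\to M$ which carries the
Euclidean cometric to $\ga$.
\end{lemma}
\pf The cometric $\sum\bar T_a^2$ on $M$ is complete, being the quotient of a
right-invariant metric on the group. It dominates a multiple of $\ga$. So if
$\ph$ is defined on a ball, it is Lipschitz there and its image is relatively
compact. By \eqref{est}, its Taylor series at all points of the ball converge
on balls of a fixed radius. They extend $\ph$ to a larger ball.\QED

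To study $\ph$ at its critical points we shall use lowest order terms. Let
$f_1,\dots,f_m$ be real analytic germs vanishing at $0\in E$, with generically
independent differentials. Suppose that the algebra $\fa$ of analytic
functions of the $f_i$ is stable under $\De$. Let $B\subset\RR[E]$ be the
graded algebra spanned by the lowest order forms of the elements of $\fa$. It
is stable under $\De$, and hence under all the $\Ga_k$.

\begin{lemma}\label{low}
The algebra $B$ is finitely generated, of dimension $m$, and it contains a
nonzero positive semidefinite quadratic form. If $m=n$, then $\RR[E]$ is a
finite $B$-module.
\end{lemma}
\pf We use the inner product $\langle p,q\rangle=(p(\partial)q)(0)$, as in
\cite{MR}. For $p\in B$ of degree $d$, the operator
$p(\partial)=\Ga_d(p,\cdot)/d!$ preserves $B$. It is adjoint to multiplication
by $p$, so the orthogonal projection $\rho:\RR[E]\to B$ is $B$-linear.
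Hilbert's argument then shows that $B$ is finitely generated.

Let $j$ be the order at $0$ of a nonzero maximal minor of
$(\partial f_i/\partial x_l)$. Cramer's rule and induction give
$\ord h\le\ord h(f)\le(j+1)\ord h$ for every germ $h$ in $m$ variables. Hence
$\dim B_{\le k}$ grows like $k^m$, and $\dim B=m$.

The quadratic form $\Ga_{d-1}(p,p)\in B$ is a sum of squares, and it vanishes
at $\xi$ only if $\partial_\xi p=0$. If $m=n$, a sum $q$ of such forms is thus
positive definite. Then $\langle f^2,q^k\rangle>0$ for every nonzero form $f$
of degree $k$, so $\rho(f^2)\neq0$ whenever $f\ne0$. Choose polynomials $p_i$
which form a basis of $\RR(E)$ over the fraction field of $B$. The $B$-linear
map $f\mapsto(\rho(fp_i))_i$ is then injective, which proves finiteness.\QED

Let $W$ be the group generated by the reflections of $E$ which preserve $\ph$.

\begin{lemma}\label{loc}
The group $W$ is an irreducible finite or affine reflection group of rank $n$.
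The germ of $\ph$ at any $x\in E$ is the quotient map by the stabilizer $W_x$.
\end{lemma}
\pf Take $x=0$ and apply Lemma~\ref{low} to local coordinates on $M$. It shows
that the complexified germ of $\ph$ is finite. The square of its Jacobian is
$\det\ga\circ\ph$. If $\ph$ is ramified of order $e\geq2$ over a component of
$D$ of multiplicity $m$, then $2(e-1)=em$. Thus $m=1$ and $e=2$. By
Lemma~\ref{div}, every ramification divisor is the fixed hyperplane of a
complex orthogonal reflection $s_\al$ which preserves $\ph$.

These reflections generate a finite group, which is stable under complex
conjugation. If $\al$ were not proportional to a real vector, then
$s_\al s_{\bar\al}$ would have trace $4(\al\cdot\bar\al)^2/|\al\cdot\al|^2-2>2$
on the plane of $\al$ and $\bar\al$, and so infinite order. Hence the
reflections are real. The quotient by them is smooth, and the map it induces to
the complexification of $M$ has no ramification divisor. This map is therefore
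a local isomorphism.

It follows that the reflecting hyperplanes of $W$ are locally finite. By
Lemma~\ref{hom} they include the walls of $V$.\QED

We place the origin at a point whose stabilizer $W_0$ is irreducible of rank
$n$, and put $o=\ph(0)$. Note that $\ga(o)=0$.

The derived algebra of $\fg$ is transitive on $M$. Otherwise some nonzero
character $\chi$ of $\fg$ would vanish on the isotropy algebra, and there would
be a function $y$ near $o$ with $\bar Ty=\chi(T)$. Then $\Ga(y,y)$ would be
constant, hence zero, and $y\circ\ph$ would be constant. By Chevalley's
theorem, the derived algebra is that of $G$ and acts algebraically. Thus $M$
lies in an $n$-dimensional algebraic orbit, and $\dim Y=n$.

Choose a smooth projective $G$-equivariant completion $X$ of $Y$, defined over
$\RR$. The cometric $\ga$ is regular on $X$, and Lemma~\ref{div} applies. We
have $X\setminus Y\subset D$, and every $G$-stable divisor is logarithmic. By
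Lemma~\ref{loc}, $\ph(E)$ does not meet $Z$. We replace $G$ by its image in
$\operatorname{Aut}X$, and denote by $\fs$ its real Lie algebra and by $\fh$
the isotropy algebra at $o$.

\begin{lemma}\label{fol}
Let $\fk$ be an algebraic subalgebra with $\fh\subsetneq\fk\subsetneq\fs$.
Then $\fk$ has codimension one, and near $o$ the leaves of the corresponding
invariant foliation are the level sets of $r^2$.
\end{lemma}
\pf After passing to a finite cover of $Y$, the foliation is given by an
equivariant fibration. This extends to a morphism of smooth equivariant
completions. The operator $\De$ is regular on the total space, and the fibres
are complete. So $\De$ preserves the algebra $\fa$ of germs at $o$ which are
constant on the leaves. Its algebra of lowest forms $B$ has dimension
$m=\operatorname{codim}\fk<n$ and consists of $W_0$-invariants. By
Lemma~\ref{low}, it contains $r^2$.

For $p\in B$ of degree $d$ and a unit vector $\al$, Taylor's formula gives
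$$
\langle p,s_\al p\rangle=\sum_k\frac{(-2)^k}{k!}\|\partial_\al^kp\|^2
=\sum_k\frac{(-2)^kk!}{(d-k)!}\,\Ga_{d-k}(p,p)(\al).
$$
Thus $\|p-s_\al p\|^2$, as a function on the unit sphere, is the restriction
of an element of $B$. Sum over a set of generators. We get $h\in B$,
nonnegative on the sphere, whose zero set $S$ consists of the $\al$ for which
$s_\al$ fixes $B$. The set $S$ contains the roots of $W_0$.

Suppose that $S$ is finite, and let $c>\max h$. A subsequence of the
normalized measures $(c-h)^kd\al$ tends to a $W_0$-invariant probability
measure $\sum c_i\de_{\al_i}$ on $S$. The algebra $B$ contains the harmonic
components of its elements. By the Funk--Hecke formula it therefore contains
$\int(\al\cdot x)^j(c-h(\al))^kd\al$, and in the limit
$\sum c_i(\al_i\cdot x)^j$, for all $j$. The linear forms $\al_i\cdot x$ with
$c_i>0$ are then algebraic over $B$. They span $E^*$, so $m=n$, a
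contradiction.

Hence $S$ is infinite. An infinite irreducible closed subgroup of $O(n)$
generated by reflections is all of $O(n)$, \cite{EP}. So $B=\RR[r^2]$ and
$m=1$. A generator $w=r^2+\cdots$ of $\fa$ can be normalized so that
$\Ga(w,w)=4w$. The lowest form of $w-r^2$ would then have degree one, so
$w=r^2$.\QED

\section{Uniformization of the projective model}

We regard $K=\CC(X)$ as a field of meromorphic functions on $E$ by means of
$\ph$. Our aim is to show that its elements are rational, trigonometric or
abelian functions. By \eqref{log}, $\De$ preserves each of the
finite-dimensional spaces $H^0(X,kZ)$. Hence
\begin{equation}\label{fin}
\text{every $f\in\cO(X\setminus Z)$ satisfies $Q(\De)f=0$ for some polynomial
$Q\neq0$.}
\end{equation}

\begin{lemma}\label{trig}
If $W$ is affine and $Z\neq\emptyset$, then $K$ is generated by trigonometric
polynomials.
\end{lemma}
\pf There is no subalgebra $\fk$ as in Lemma~\ref{fol}. Indeed, the rotations
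about $0$ would be tangent to the foliation on all of $E$. By periodicity, so
would the rotations about every lattice point, and hence the translations.

The unipotent radical of $G$ is thus transitive or trivial. In the first case
$Y$ is an affine space. In the second, $G$ is reductive. If the isotropy group
is reductive too, then $Y$ is affine. If not, it lies in a proper parabolic
subgroup defined over $\RR$, \cite{BT}, and must be equal to it. Then $X=Y$ is
a flag variety. The real divisor $Z$ defines an equivariant fibration, which
must be finite, so $Z$ is ample.

In every case $\cO(X\setminus Z)$ generates $K$. Its elements are analytic and
periodic on $E$, and by \eqref{fin} they have finitely many Fourier modes.\QED

\begin{lemma}\label{edge}
If $W$ is finite or $Z=\emptyset$, then in suitable linear coordinates $K$
consists of rational functions on $(\CC/L')^n$, for some discrete subgroup
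$L'\subset\CC$.
\end{lemma}
\pf Let $e$ be a unit vector on an edge of a chamber of $W_0$, and $W'$ its
stabilizer. The normalizer $N$ of $W'$ in $O(n,\CC)$ is finite, because $E$ is
a sum of inequivalent absolutely irreducible $W'$-modules. By Lemma~\ref{loc},
$\ph(\RR e)$ lies on an algebraic curve $C$, a component of the locus
$\operatorname{rank}\ga\le1$. Let $z$ be a closed embedding of an affine open
set $X_0$ meeting $C$, and expand
$$z(\ph(se+y))=\sum_\mu z_\mu(s)\,y^\mu .$$

{\em Step 1: the coefficients are algebraic.} Suppose that
$X_0\cap Z=\emptyset$. The Taylor polynomial $j_k(s)$ of degree $k$ is a
$W'$-fixed vector in a representation $\mathcal V$ of $O(n,\CC)$. An invariant
polynomial on $\mathcal V$, evaluated on the Taylor polynomial of $z\circ\ph$,
is a contraction of covariant derivatives of $z$. This is a rational function
on $X_0$, regular off $D$ and bounded at the general points of the mirrors. It
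is therefore regular on $X_0$.

We use Luna's theorem, \cite{Lu}: the map
$\mathcal V^{W'}/\!/N\to\mathcal V/\!/O(n,\CC)$ is finite, and a $W'$-fixed
vector has a closed orbit if its $N$-orbit is closed. It follows that the
$z_\mu$ are integral over $\cO(C\cap X_0)$. For $k$ large, the stabilizer of
$j_k(s)$ is exactly $W'$ for uncountably many $s$, by Lemma~\ref{loc}. Any
$W'$-fixed vector with the same invariants is then conjugate to $j_k(s)$ under
$N$. Hence all the $z_\mu$ together generate an extension of $\CC(C)$ of
degree at most $|N|$. This extension is the function field of a smooth
projective curve $\hat C\to C$, and does not depend on $X_0$.

{\em Step 2: the vector field $d/ds$ is holomorphic on $\hat C$.} It preserves
the ring generated by the $z_\mu$. In characteristic zero a derivation extends
to the normalization, \cite{Se}, so $d/ds$ is holomorphic over
$X\setminus Z$. Let $q\in\hat C$ lie over $Z$, and let $t$ be a local equation
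of $Z$ there. Gradients at points of the edge are parallel to $e$. Thus
$(d\log t/ds)^2=\Ga(t,t)/t^2$, which is regular at $q$. Since $d\log t$ has a
pole at $q$, the field $d/ds$ vanishes there.

Consequently $\CC(\hat C)$ is $\CC(s)$, $\CC(e^{\kappa s})$, or a field of
elliptic functions of $s$. We write it as $\CC(\CC/L')$.

{\em Step 3: the coefficients are regular over $Z$.} If there is a point $q$
over $Z$, then $W$ is finite, and $q$ is given by $s=\infty$ or
$e^{\kappa s}=0,\infty$. The number $\kappa$ is not purely imaginary, since
otherwise $\ph$ would have a real period and $W$ would be infinite. So $q$ is
the limit of real points as $s\to+\infty$ or $s\to-\infty$. In a real affine
chart about its image, \eqref{est} shows that each $z_\mu(s)$ stays bounded.
Hence $z_\mu$ is regular at $q$.

{\em Step 4.} The Taylor expansions now define compatible morphisms
$\hat C\times\operatorname{Spec}\CC[y]/(y)^k\to X$. These give a
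$\CC[[y]]$-point of the scheme $\operatorname{Hom}(\hat C,X)$. Let $f\in K$ be
regular at $o$. Then $f(se+y)$ is a rational function on $\hat C$ over the
fraction field of $\CC[[y]]$. So there are finitely many independent
$\vartheta_i\in\CC(\hat C)$ such that the Wronskian in $s$ of the
$\vartheta_i(s)$ and the $\vartheta_i(s)f(se+y)$ vanishes identically. Thus
these functions of $s$ are linearly dependent for each small $y$.

The same holds for each vector of a basis $e_1,\dots,e_n$ chosen in $W_0e$.
Solve the dependence relation for $e_1$ by Cramer's rule. This expresses $f$
rationally through the $\vartheta_i(s_1)$ and the restrictions of $f$ to
finitely many hyperplanes $s_1=\text{const}$. By induction on the number of
variables, $f$ is rational on $(\CC/L')^n$.\QED

In both cases $\ph$ extends meromorphically to $E_\CC$. Let $\hat W$ be the
group of complex isometries of $E_\CC$ which preserve it. Let $\Lambda$ be its
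subgroup of translations, and put $A=E_\CC/\Lambda$ and $F=\hat W/\Lambda$.

\begin{thm}\label{unif}
i) The group $A$ is a vector space, a torus or an abelian variety. The group
$F$ is a finite subgroup of $O(n)$, and $K=\CC(A)^F$.

ii) The map $X\dashrightarrow A/F$ identifies the prime divisors of
$X\setminus Z$ with those of $A/F$. The valuations of the logarithmic divisors
have no centre on $A/F$.

iii) If $A$ is affine, then $\cO(X\setminus Z)=\cO(A)^F$. Otherwise
$X\simeq A/F$.

iv) The potential is $\hat W$-invariant, and its poles lie on the reflecting
hyperplanes of $\hat W$. If $s$ is the distance to such a hyperplane, then
$V-g/s^2$ is regular at its general point for some constant $g$.
\end{thm}
\pf Two general points with the same image under $\ph$ are related by a local
isometry which preserves $\ph$. So the general fibres of $\ph$ are the orbits
of $\hat W$. By the last two lemmas, $\hat W$ has a subgroup of translations
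of finite index, with quotient a vector space, torus or abelian variety. The
finite group $F\subset O(n,\CC)$ preserves a Hermitian form. This form is
$W_0$-invariant, hence standard, so $F$ is real. This proves i).

At a general point of a non-logarithmic divisor, Lemma~\ref{div} provides an
isometric chart, which is \'etale or a double cover. It agrees with $\ph$ up
to an isometry. So $X\dashrightarrow A/F$ is a local isomorphism there. Along
a logarithmic divisor, the form $dx_1\wedge\dots\wedge dx_n$ has a pole on
every ramified cover, since $m\ge2$. Such a divisor cannot have a centre on
$A/F$.

If $A$ is affine, it follows that $\cO(A)^F\subset\cO(X\setminus Z)$.
Conversely, an element of $\cO(X\setminus Z)$ solves the elliptic equation
\eqref{fin} on all of $E$. It is therefore entire, and so regular on $A$. Every
prime divisor of $A/F$ is the zero set of some $h\in\cO(A)^F$. If it did not
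appear on $X$, then $h$ would be a unit in $\cO(X\setminus Z)=\cO(A)^F$, which
is absurd.

If $A$ is abelian, then $Z=\emptyset$. The class group of $A/F$ has rank one,
because $F$ is irreducible, and it maps onto that of $X$. So no divisor is
contracted. The two varieties are isomorphic in codimension one and have
Picard number one, and hence they are isomorphic. This proves ii) and iii).

Finally, the general point of a mirror lies in $Y$, and we apply
Lemma~\ref{hom} there. The closed form $d\omega$ has a logarithmic pole, so it
equals $k\,ds/s$ plus a holomorphic form, with $k$ constant. As $V$ is even in
$s$, we get iv) with $g=k(k-1)$.\QED

\section{Lie algebraic operators with irreducible potentials}

We shall now prove Theorem~\ref{main}. It suffices to show that $(A,F)$ is one
of the pairs listed in Section~2. Indeed, by Theorem~\ref{unif}~iv), $V$ will
then differ from the corresponding singular sum by an invariant regular
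function on $A$.

\subsection{The elliptic case}

Here $X=A/F$ is smooth. It has Picard number one and $-2K_X=D\neq0$, so it is
a Fano variety, and hence simply connected. By purity of the branch locus, $F$
is generated by the images of reflections in $\hat W$. These generators must
meet every conjugacy class of reflections of the Coxeter group $F$. So $n$
simple reflections lift to reflections in $\hat W$. Their hyperplanes meet at a
point, whose image in $A$ is fixed by $F$.

The smooth quotients of abelian varieties by irreducible finite groups with a
fixed point are classified in \cite{AL} for $n\ge3$, and in \cite{ALQ} for
$n=2$. Those for which the group is real are exactly the pairs i) and ii). In
these, a point whose stabilizer is irreducible of rank $n$ is fixed by $F$, so
we may keep our origin. By Schur's lemma the identification can be taken real
and isometric, after rescaling $L$. We have $\bar L=L$, because
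$\bar\Lambda=\Lambda$.

\subsection{The trigonometric case}

The lattice $\Lambda$ spans $E$ or $iE$. Multiplying the coordinates by $i$ if
necessary, we may assume that it spans $E$. The finite group $F$ has a fixed
point on $E_\CC/E$, and this must be the unique fixed point of $W_0$. So
$\hat W$ preserves $E$.

Let $\de$ be the order of pole along a logarithmic divisor, extended to
$\CC(A)$. For a character $e^\la$ of $A$, the derivative $\partial_\la f$ is a
constant multiple of $e^{-\la}\Ga(e^\la,f)$. By \eqref{log}, the subspaces
$\{\de\le c\}$ of $\cO(A)$ are therefore invariant under translations, and so
they are spanned by characters. Thus
\begin{equation}\label{toric}
\de\Big(\sum c_\la e^\la\Big)=\max_{c_\la\ne0}\,\langle\la,\xi\rangle
\end{equation}
for a real vector $\xi$. It is nonzero because $\de$ has no centre.

The class group of $X\setminus Z$ is torsion, so some ample divisor is of the
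form $\sum a_iZ_i$. By \eqref{toric}, the sections of its multiples are spanned
by the orbit sums in the multiples of the convex set
$\{\la\,|\,\langle w\la,\xi_i\rangle\le a_i\text{ for all }i\text{ and }w\in F\}$.
By ampleness this set has an interior point, and averaging over $F$ shows that
$0$ is one. Hence all $a_i>0$. So $X\setminus Z$ is affine, and
$A/F=X\setminus Z$ is smooth.

The reflections of $\hat W$ generate an irreducible affine Weyl group. The
stabilizer in $\hat W$ of an alcove fixes an interior point and contains no
reflections. By smoothness it is trivial. Therefore $\hat W$ is the affine Weyl
group of a reduced root system. With the origin at a special vertex, the
characters of $A$ form the weight lattice.

The next lemma is the heart of the classification, and it holds in the
rational case as well. Let $J$ denote the Weyl denominator in the
trigonometric case, and the product of the positive roots in the rational
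case.

\begin{lemma}\label{mori}
There is a logarithmic divisor with $\de(J)\le n$. In the rational case it can
be chosen so that either $\de(r^2)>0$ or $\de(J)\le n-1$.
\end{lemma}
\pf The variety $X$ is uniruled. It therefore carries a covering family of
rational curves $C$ such that
$$T_X|_C=\cO(2)\oplus\cO(1)^p\oplus\cO^{\,n-1-p},$$
and the general member avoids any given subset of codimension two,
\cite[IV.2.9, II.3.7]{Ko}. Thus $-K_X\cdot C=p+2\le n+1$. The function $J^2$
has simple zeros on the mirrors, and no other zeros or poles outside $Z$. Since
$-2K_X=D$, we obtain
\begin{equation}\label{count}
p+2=\sum_i\Big(\de_i(J)+\frac{m_i}2\Big)\,Z_i\cdot C,\qquad m_i\ge2.
\end{equation}
All the $\de_i(J)$ are nonnegative, by \eqref{toric} or by \eqref{ang} below.
So $C$ meets some $Z_i$, and $\de_i(J)\le p+1\le n$ whenever it does. If $r^2$
has no pole on any of these $Z_i$, then $d(r^2)$ is a nonzero section of
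$T_X^*|_C$. In that case $p\le n-2$.\QED

Take the divisor given by the lemma, with $\xi$ dominant. The orbit sum of a
fundamental weight $\varpi_j$ lies in $K$, so $\langle\varpi_j,\xi\rangle$ is a
positive integer. On the other hand,
$\sum_j\langle\varpi_j,\xi\rangle=\de(J)\le n$. Hence $\xi$ is the sum of the
simple coroots. This sum is not dominant if the Dynkin diagram has a branch
node or a triple bond. Nor is it dominant if a long root is joined to a short
root and to another node. Only $A_n$ and $C_n$ remain, and these give the
pairs i) and ii). For both, a vertex whose stabilizer is irreducible of rank
$n$ is special, so we may keep our origin.

\subsection{The rational case}

Here $A=E_\CC$, and $F=W$ by Lemma~\ref{loc}. We must exclude $D_n$ for
$n\geq4$, and the types $E$, $F$, $H$.

Extend the order of pole $\de$ along a logarithmic divisor to $\CC(E)$. Let
$\la$ be its maximum on linear forms. It is positive, as $\de$ has no centre.
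The monodromy of the Cartesian coordinates around the divisor is an element
$w\in W$, which multiplies the leading term of any $f$ by $e^{2\pi i\de(f)}$.

For a root $\al$, let $\theta(\al)$ be the largest $\theta\in[0,\frac12]$ such
that $\al$ has a nonzero component $\al_\theta$ in the
$e^{2\pi i\theta}$-eigenspace of $w$. We have $\de(\al_\theta)\equiv\theta$ and
$\de(\bar\al_\theta)\equiv-\theta$ modulo $1$. Since
$\Ga(\al_\theta,\bar\al_\theta)$ is a nonzero constant, \eqref{log} shows that
$\de(\al_\theta)+\de(\bar\al_\theta)\ge0$. One of these two orders is thus at
least $\theta$. As $w$ preserves $\de$, it follows that
\begin{equation}\label{ang}
\de(\al)\ge\theta(\al)\ge0 .
\end{equation}

Let $\theta_w=\max\theta(\al)$, and let $b_j$ be the least number of positive
roots lying outside a subspace of codimension $j$. Then $\de(J)\ge\la b_1$. If
$\la<\frac12$, then $w\ne1$ and $w$ has no eigenvalue $-1$, so that
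$\de(J)\ge\theta_wb_2$. The lists of parabolic subsystems give
$$
\begin{array}{c|cccccc}
 &E_6&E_7&E_8&F_4&H_3&H_4\\ \hline
b_1&16&27&57&15&10&45\\
b_2&24&43&84&20&14&55
\end{array}
$$

\begin{lemma}\label{num}
Let $W$ be of type $D_n$ with $n\ge4$, or of type $E$, $F$ or $H$. If
$\la\ge\frac12$, then $\de(J)>n$. If $\la<\frac12$, then $\de(J)>n-1$, except
that for $D_4$ we may have $\la=\frac14$ and $\de(J)=3$.
\end{lemma}
\pf We begin with the exceptional types. The first assertion holds because
$b_1>2n$. For the second, $w$ moves some root, and it does so through an angle
of at most $2\pi\theta_w$. Hence $\theta_w\ge\frac16$ in types $E$ and $F$, and
$\theta_w\ge\frac1{10}$ in type $H_4$. In type $H_3$, $w$ is a rotation of the
icosahedron, so $\theta_w\ge\frac15$. This gives $\theta_wb_2>n-1$ except for
$E_6$.

For $E_6$ the characteristic polynomial of $w$ is rational, so either
$\theta_w\ge\frac14$ or $\theta_w=\frac16$. In the first case $\de(J)\geq6$. In
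the second, each root is either fixed or lies in the subspace rotated through
$\pi/3$. By irreducibility all $36$ positive roots lie in that subspace, and
again $\de(J)\ge6$.

Now let $W=D_n$. Then $w$ is a signed permutation with an even number of
negative cycles. Suppose that $\la\ge\frac12$. We are done if more than $2n$
positive roots have $\de=\la$. Otherwise, the roots with $\de<\la$ form a
subsystem $D_{n-1}$ (up to triality if $n=4$), or a subsystem $A_4\subset D_5$.
The element $w$ acts on the normal line of this subsystem by $e^{2\pi i\la}$.
If $\la\ge1$, then $\de(J)\ge2n-2>n$. So we may assume that $\la=\frac12$ and
that $w$ reverses the normal. No element of $D_5$ does this for $A_4$.

For $D_{n-1}$, the element $w$ must have a negative cycle, of some length $k$,
among the other $n-1$ coordinates. Its largest angle $\theta$ is $\frac12$ for
odd $k$, and $\frac{k-1}{2k}$ for even $k$. We have $\theta(\al)\geq\theta$
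for the roots of $D_{n-1}$ with just one index in the cycle, and for at least
half of those with both. Therefore
$$\de(J)\ge n-1+k\theta\Big(2(n-1-k)+\frac{k-1}2\Big)>n.$$

Suppose that $\la<\frac12$. The cycles of $w$ are then positive of odd length
or negative of even length. If $\theta_w\ge\frac13$ and $n\ge5$, then
$b_2=4n-6$ and $\de(J)>n-1$. If $\theta_w\ge\frac13$ and $n=4$, then $w$ is a
$3$-cycle and $\de(J)\ge12/3$. If $\theta_w<\frac13$, then all the nontrivial
cycles are negative of length two, so $\la=\frac14$. There are at least two
of them, whence $\de(J)\ge(8n-20)/4$. This exceeds $n-1$ unless $n=4$.\QED

If $\de(r^2)>0$, then $\de(r^2)\ge1$ and so $\la\ge\frac12$. Thus
Lemmas~\ref{mori} and~\ref{num} exclude every case but one. That one requires
a closer look at the Lie algebra.

\begin{lemma}
The group $W$ is not of type $D_4$.
\end{lemma}
\pf Let $u$, $q$, $z$ be the first three elementary symmetric functions of the
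$x_i^2$, and let $p=x_1x_2x_3x_4$. There is a logarithmic divisor with
$\la=\frac14$ and $\de(J)=3$. As $\de$ is integral on $K$, we have $\de(u)\le0$
and $\de(p),\de(q),\de(z)\le1$. The form $du\wedge dp\wedge dq\wedge dz$ is a
constant multiple of $J\,dx$, so it has a pole of order at least $4$. Hence the
birational map to $\CC\times\PP^3$ given by $(u,[1:p:q:z])$ is a local
isomorphism at the general point of this divisor, and takes it to the
hyperplane at infinity.

By Theorem~\ref{unif}~ii), $\fs$ is therefore regular on $\CC\times\PP^3$. Its
elements have the form $a(u)\partial_u+\xi(u)$, with $\xi$ a polynomial with
values in $\fsl_4$. Here $\deg a\le2$, since $G$ acts on the field $\CC(u)$. Let
$\fs_0$ be the ideal where $a=0$, and $\fs_1$ the subalgebra where $a(0)=0$.
Note that $\fs_1/\fs_0$ is solvable. The algebra $\fs_1$ acts on the fibre
$u=0$, and so on $\RR^4=\langle1,p,q,z\rangle$. An invariant subspace of
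dimension $2$ or $3$ would give a subalgebra $\fk$ of that codimension,
contrary to Lemma~\ref{fol}.

Suppose that $\RR^4$ is irreducible. The radical of $\fs_0$ then acts on the
fibre through a centre of dimension at most one, so it is zero by
Lemma~\ref{fol}. Thus $\fs_0$ is semisimple. Its centralizer is a
complementary ideal of dimension at most three. The orbits of this ideal are
not the level sets of $u$, which contradicts Lemma~\ref{fol}.

So there is an invariant line. It sweeps out an $\fs$-invariant hypersurface,
which is logarithmic, and must therefore be the hyperplane at infinity
$\CC\times\PP^2$. Let $\bar\fs\supset\bar\fs_0$ and $\bar\ga$ be the algebras
and the cometric induced there.

The action of $\fs_1$ on $\RR^4/\RR$ is irreducible, and absolutely so because
the dimension is odd. Its image in $\fsl_3$ is thus semisimple, and equals that
of $\fs_0$. The radical of $\bar\fs_0$ is an ideal of $\bar\fs$ which vanishes
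at $u=0$, so it is zero. A family of representations of a semisimple algebra
over the affine line is trivial. Hence $\bar\fs_0$ has constant coefficients in
some basis $z_1,z_2,z_3$ of the $\CC[u]$-module spanned by $p,q,z$. By Schur's
lemma, its centralizer then consists of fields $a(u)\partial_u$. In these
coordinates, therefore,
\begin{equation}\label{prod}
\bar\ga=4u\,\partial_u^2+\partial_u\cdot\xi(u)+\ga_0,
\end{equation}
where $\deg\xi\le2$, and $\ga_0$ is a cometric on $\PP^2$ independent of $u$.

We compare this with a direct computation. We have $\Ga(u,p)=8p$,
$\Ga(u,q)=8q$, $\Ga(u,z)=12z$, and
$$\Ga(p,z)=4pq,\qquad\Ga(q,z)=16p^2+8uz,\qquad\Ga(z,z)=4qz+12up^2,$$
while $\Ga(p,p)$, $\Ga(p,q)$ and $\Ga(q,q)$ are linear in $p,q,z$. In the
coordinates $u$, $\tau=q/p$, $\zeta=z/p$, this gives
$$
\bar\ga=\begin{pmatrix}4u&0&4\zeta\\0&0&16-4\tau^2\\
4\zeta&16-4\tau^2&12u-4\tau\zeta\end{pmatrix}.
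$$
In homogeneous coordinates, $\det\bar\ga$ is thus a constant multiple of
$u\,p^2(q-2p)^2(q+2p)^2$. By \eqref{prod}, it has degree at most $4$ in $u$
when written in terms of the $z_i$. So the degrees in $u$ of $p$, $q-2p$ and
$q+2p$ add up to at most one. These three forms are linearly dependent, so the
largest degree occurs twice. Hence all three degrees are zero.

We may therefore take $z_1=p$, $z_2=q$ and $z_3/p=\zeta'=\zeta+\ell(u,\tau)$,
with $\ell$ affine in $\tau$. By \eqref{prod}, the function
$$
\bar\ga(d\zeta',d\zeta')=12u+(8\ell_u-4\tau)(\zeta'-\ell)
+(32-8\tau^2)\ell_\tau+4u\ell_u^2
$$
of $(u,\tau,\zeta')$ does not depend on $u$. The coefficient of $\zeta'$ shows
that $\ell=u(a+b\tau)$, after a constant change of basis. The coefficient of
$u$ is then
$$12+32b-4a^2+4a(1-2b)\tau-4b(1+b)\tau^2.$$
It can vanish only if $b\in\{0,-1\}$, $a=0$ and $12+32b=0$, which is
impossible.\QED

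Only $A_n$, $B_n$ and the dihedral groups remain. Together with
Lemma~\ref{suff}, this completes the proof of Theorem~\ref{main}.\medskip

\rem The potentials of type $D_n$ belong to family ii), with $g_\omega=0$.
Their hidden algebra acts on the quotient by the larger group $B_n$.

\section{The exceptional models and complex Lie algebras}

The real case of Theorem~\ref{exc} is contained in Theorem~\ref{main}, since
the walls of these potentials are not among those of i), ii) or iii). For
complex Lie algebras the estimate \eqref{est} is not available. We shall
obtain the map to $A/F$ from the potential instead.

Let $W$ now be the finite reflection group of the root system, and $Q^\vee$ its
coroot lattice. Put $\Lambda=Q^\vee\otimes L$ (so $\Lambda=0$ if $L=0$) and
$A=E_\CC/\Lambda$. Let $F$ be the group of complex isometries preserving $V$,
taken modulo $\Lambda$. It is finite, it contains $W$ as a normal subgroup, and
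its linear parts are real. It permutes the polar hyperplanes $\al\cdot x\in L$.

Every reflection preserving $V$ is the reflection in one of these hyperplanes.
Indeed, its linear part lies in $W$, because $W$ is a maximal reflection group
of its rank (a maximal crystallographic one for $G_2$). If $L=0$ this is all we
need. If $L\neq0$, it differs from some $s_\al$ by a translation
$c\,\al^\vee$ which preserves the poles. There is a root $\beta$ with
$\langle\beta,\al^\vee\rangle=1$, so $c\in L$.\medskip

\noindent{\em Proof of Theorem~\ref{exc}.} Assume \eqref{H} in the complex
case. Lemma~\ref{hom} still holds, but $Y$ may now have dimension greater than
$n$. The orbits of the derived group $G'$ fibre $Y$ over a commutative group.
They have positive dimension. Otherwise the $\bar T_a$ would commute, and so be
constant in Cartesian coordinates, and Lemma~\ref{hom} would show that $V$ is
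entire.

Complete these fibres equivariantly to smooth projective varieties. Let $X$ be
the part of the resulting family which lies over a small piece of the image of
$U$. Since $\fg$ contains the Lie algebra of $G'$ in its action on $Y$, this is
an $n$-dimensional manifold tangent to $\fg$. It carries the holomorphic flat
cometric $\ga$. The fibres are uniruled and have trivial normal bundle. So $X$
contains curves $C$ as in the proof of Lemma~\ref{mori}.

The $F$-orbit of a general point of $A$ is determined by a finite jet of $V$
at that point, up to $O(n,\CC)$. Hence the elements of $\CC(A)^F$ are rational
differential invariants of $V$, and so they are rational functions on $Y$. We
obtain a meromorphic map $X\dashrightarrow A/F$ which is generically a local
isometry.

As in Theorem~\ref{unif}, the logarithmic divisors have no centre on $A/F$,
and the other divisors have isometric charts. A non-logarithmic divisor lies
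over a pole of $V$ if and only if it is a mirror. This follows from
Lemma~\ref{hom} and our description of the reflections. So outside $Z$ and a
set of codimension two, the map lifts locally to an \'etale map into $A/W$. In
the non-elliptic cases, \eqref{count} and Lemma~\ref{mori} therefore hold as
before.

In the elliptic case $Z=\emptyset$, and the simply connected curve $C$ lifts to
the smooth locus of $A/W$. This variety is a weighted projective space
$\PP(1,a_1,\dots,a_n)$, where the $a_i$ are the coefficients of the coroot of
the highest root, \cite{Lo}, \cite{BS}. Hence
$-K_X\cdot C\ge1+\sum a_i>n+1$, a contradiction.

In the trigonometric case, \eqref{toric} holds, and $F$ permutes the functions
$e^\al$. Their $k$-th elementary symmetric function has as its order of pole
the sum of the $k$ largest numbers $\langle\al,\xi\rangle$. So all these
numbers are integers, and $\de(J)\ge b_1/2>n$. (For $G_2$ we have $b_1=5$.)
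This contradicts Lemma~\ref{mori}.

In the rational case the monodromy $w$ lies in $F$. The proof of
Lemma~\ref{num} still applies, unless the type is $F_4$ and $w$ interchanges
the directions of the long and short roots. Such a $w$ moves every root through
an angle of at least $\pi/4$, so $\de(J)\ge24/8=3$. Thus for $F_4$ every
coefficient in \eqref{count} is at least $4$, and $Z\cdot C=1$. Then
$C\setminus Z\simeq\CC$ is simply connected and lifts to $A/W$, so $w\in W$
after all. Lemmas~\ref{mori} and~\ref{num} again give a contradiction.\QED

\begin{thebibliography}{99}\small
\bibitem{AL} R. Auffarth and G. Lucchini Arteche, Smooth quotients of abelian
varieties by finite groups, arXiv:1801.00028, Theorem 1.1.
\bibitem{ALQ} R. Auffarth, G. Lucchini Arteche and P. Quezada, Smooth quotients
of abelian surfaces by finite groups that fix the origin, arXiv:1809.05405,
Theorem 1.1.
\bibitem{BOZ} D. Bakry, S. Orevkov and M. Zani, Orthogonal polynomials and
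diffusion operators, {\em Ann. Fac. Sci. Toulouse} {\bf 30} (2021).
\bibitem{BS} I. N. Bernstein and O. V. Shvartsman, Chevalley's theorem for
complex crystallographic Coxeter groups, {\em Funct. Anal. Appl.} {\bf 12}
(1978).
\bibitem{BT} A. Borel and J. Tits, \'El\'ements unipotents et sous-groupes
paraboliques de groupes r\'eductifs I, {\em Invent. Math.} {\bf 12} (1971).
\bibitem{BTL} K. G. Boreskov, A. V. Turbiner and J. C. L\'opez Vieyra,
Solvability of the Hamiltonians related to exceptional root spaces: rational
case, hep-th/0407204.
\bibitem{BTW} L. Brink, A. Turbiner and N. Wyllard, Hidden algebras of the
(super) Calogero and Sutherland models, hep-th/9705219.
\bibitem{EP} M. L. Eaton and M. D. Perlman, Generating $O(n)$ with reflections,
{\em Pacific J. Math.} {\bf 73} (1977), 73--80.
\bibitem{FK} F. Finkel and N. Kamran, The Lie algebraic structure of
differential operators admitting invariant spaces of polynomials,
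q-alg/9612027.
\bibitem{FB} M. Fortin Boisvert, Turbiner's conjecture in three dimensions,
math/0612621.
\bibitem{GT} M. A. G. Garc\'\i a and A. V. Turbiner, The quantum $H_3$
integrable system, arXiv:1007.0737.
\bibitem{GGR} D. G\'omez-Ullate, A. Gonz\'alez-L\'opez and M. A. Rodr\'\i guez,
Exact solutions of an elliptic Calogero--Sutherland model, {\em Phys. Lett. B}
{\bf 511} (2001).
\bibitem{GKO} A. Gonz\'alez-L\'opez, N. Kamran and P. J. Olver, Real Lie
algebras of differential operators and quasi-exactly solvable potentials,
{\em Phil. Trans. R. Soc. A} {\bf 354} (1996).
\bibitem{HM} J.-M. Hwang and N. Mok, Projective manifolds dominated by abelian
varieties, {\em Math. Z.} {\bf 238} (2001).
\bibitem{KO} N. Kamran and P. J. Olver, Lie algebras of differential operators
and Lie-algebraic potentials, {\em J. Math. Anal. Appl.} {\bf 145} (1990).
\bibitem{Ko} J. Koll\'ar, {\em Rational Curves on Algebraic Varieties},
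Springer, 1996.
\bibitem{Le} R. D. Levine, Lie algebraic approach to molecular structure and
dynamics, in {\em Mathematical Frontiers in Computational Chemical Physics},
Springer, 1988.
\bibitem{Lo} E. Looijenga, Root systems and elliptic curves, {\em Invent.
Math.} {\bf 38} (1976).
\bibitem{Lu} D. Luna, Adh\'erences d'orbite et invariants, {\em Invent. Math.}
{\bf 29} (1975), 231--238.
\bibitem{MR} R. A. E. Mendes and M. Radeschi, Laplacian algebras, manifold
submetries and the inverse invariant theory problem, arXiv:1908.05796.
\bibitem{Mi} R. Milson, Imprimitively generated Lie-algebraic Hamiltonians and
separation of variables, solv-int/9806003.
\bibitem{OP} M. A. Olshanetsky and A. M. Perelomov, Quantum integrable systems
related to Lie algebras, {\em Phys. Rep.} {\bf 94} (1983).
\bibitem{RTC} M. Rosenbaum, A. Turbiner and A. Capella, Solvability of the
$G_2$ integrable system, {\em Int. J. Mod. Phys. A} {\bf 13} (1998).
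\bibitem{RT} W. R\"uhl and A. Turbiner, Exact solvability of the Calogero and
Sutherland models, {\em Mod. Phys. Lett. A} {\bf 10} (1995).
\bibitem{Se} A. Seidenberg, Derivations and integral closure, {\em Pacific J.
Math.} {\bf 16} (1966).
\bibitem{ST} V. V. Sokolov and A. V. Turbiner, Quasi-exact-solvability of the
$A_2/G_2$ elliptic model, {\em J. Phys. A} {\bf 48} (2015).
\bibitem{So} L. Soukhanov, On the phenomena of constant curvature in the
diffusion-orthogonal polynomials, preprint, 2014.
\bibitem{TTW} F. Tremblay, A. V. Turbiner and P. Winternitz, An infinite family
of solvable and integrable quantum systems on a plane, {\em J. Phys. A}
{\bf 42} (2009).
\end{thebibliography}
\end{document}
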